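\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{subcaption}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Holant}{\operatorname{Holant}}
\newcommand{\PlHolant}{\operatorname{Pl-Holant}}
\newcommand{\holant}[1]{\Holant(#1\mid(=_3))}
\newcommand{\plholant}[1]{\PlHolant(#1\mid(=_3))}
\newcommand{\smm}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\T}{{\mathsf T}}

\tikzset{
  sq/.style={draw,fill=blue!60,rectangle,inner sep=3pt},
  ci/.style={draw,fill=green!70,circle,inner sep=2.3pt},
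  mx/.style={draw,fill=white,rounded corners,inner sep=2.5pt,font=\small}}

\title{Moving Unary Signatures across Edges:\\
A Short Proof of a Planar Holant Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the dichotomy of Cai and Fan for Holant problems on
planar 3-regular bipartite graphs, with a symmetric constraint function $f$ on
one side and equality on the other. The original proof combines a theorem on
planar 3-way edge matchings with a computer-assisted case analysis. We use
neither. A gadget with four vertices, which moves a unary signature across an
edge, replaces the matching theorem. A few identities for $2\times2$ matrices,
all checkable by hand, replace the case analysis. One argument proves planar
hardness for every hard $f$ other than \textsc{Exact-One} and its reversal,
and a variant of the gadget handles those. The proof also extends the dichotomy
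from rational to real algebraic weights.
\end{abstract}

\section{Introduction}\label{sec:intro}

Holant problems are sums of products in which the variables are the edges of a
graph. An instance, called a signature grid $\Omega$, is a graph $(V,E)$ with a
constraint function $g_z$, or signature, at each vertex $z$. Its value is
\[
\Holant(\Omega)=\sum_{\sigma:E\to\{0,1\}}\ \prod_{z\in V}g_z(\sigma|_{E(z)}),
\]
where $E(z)$ lists the edges at $z$. Counting perfect matchings is the basic
example. It is \#P-hard in general, but the FKT algorithm solves it on planar
graphs, and Valiant's holographic algorithms~\cite{Val08} carry this planar
tractability to many other problems. For Boolean counting constraint
satisfaction problems, the effect of planarity is completely
understood~\cite{CLX10,CF17}. Those classifications let a variable occur any
number of times.

This paper concerns $\plholant{f}$, in which every variable occurs exactly three
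times. The input is a planar 3-regular bipartite graph. The vertices on the left
hand side (LHS) carry a symmetric ternary signature $f$, and those on the right
hand side (RHS) carry the ternary equality $(=_3)$. When $f$ is
\textsc{Exact-One}, this is the problem of counting exact covers by 3-sets (X3C)
on cubic planar instances, whose complexity was left open by Moore and
Robson~\cite{MR01}.

Without planarity, these problems were classified for nonnegative weights by Fan
and Cai~\cite{FC20}, for rational weights by Cai, Fan and Liu~\cite{CFL21}, and
recently for complex algebraic weights by Liu~\cite{Liu26}. Cai and
Fan~\cite{CF23} proved the planar dichotomy for rational weights, and with it
answered the question of Moore and Robson. For that particular problem, Barish
and Shibuya~\cite{BS26} have since given a parsimonious reduction.

The obstacle in all of these classifications is a count modulo 3. A gadget whose
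dangling edges all belong to one side has arity divisible by 3, so no gadget is
unary. The remedy of~\cite{FC20,CFL21} is a binary signature of rank one with a
variable on each side. It acts as a pair of unary signatures $u$ and $v$. One uses
the copies of $v$ and disposes of the copies of $u$ in triples. In the plane,
however, the copies of $u$ lie in different faces. Cai and Fan group them by
means of a planar 3-way edge matching, whose existence they prove by a long
induction. This requires one copy of $v$ on every edge of a cubic graph, and does
not give free use of $v$. They then search for a hard binary signature through
many cases, solving polynomial systems by computer.

Our proof has three steps.
\begin{enumerate}
\item A real signature of rank one can be obtained for every $f$ outside the
tractable families. The main case comes down to a sum of two squares, which
vanishes only on a matchgate family (Lemma~\ref{lem:rankone}).
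\item The unwanted $u$ can cross an edge. The edge absorbs $u$ on one side and
emits a new $u$ on the other. This inserts a $2\times2$ matrix into the edge,
which we cancel by its inverse. So all copies of $u$ can be sent to the outer
face, and $v$ may be used anywhere (Section~\ref{sec:cross}).
\item The same inverse yields a weighted binary equality on the LHS. This lifts
the restriction on occurrences, and a hard binary signature is then easy to find
(Lemma~\ref{lem:equality}).
\end{enumerate}

Several ingredients come from earlier work. Besides the splitting of a rank-one
signature, we take the gadgets $G_1,G_2$ below and all the algorithms
from~\cite{CFL21,CF23}. Our crossing gadget generalizes the cross-over-pinned-0
gadget that Cai and Fan built for \textsc{Exact-One} alone. Cancelling a gadget
by its inverse is the anti-gadget idea of Cai, Kowalczyk and
Williams~\cite{CKW12}. In the nonplanar setting, Liu~\cite{Liu26} moves $u$ and
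$v$ by products of gadget matrices, as we do. That paper also has an elementary
construction of an interpolating recurrence for real weights (Appendix~B), and
notes that an invertible LHS binary and a nonsingular diagonal RHS binary lead to
binary equality (Section~1.4). We use no hardness result or lemma
from~\cite{FC20,CFL21,CF23,Liu26}. Our planar reductions start from the same two
problems as those of~\cite{CF23}: binary signatures on planar cubic graphs, and
planar X3C.

\section{Preliminaries and the Main Theorem}\label{sec:prelim}

We write a symmetric signature as $[g_0,\dots,g_n]$, where $g_k$ is its value on
inputs with $k$ ones. Thus $(=_3)=[1,0,0,1]$. A signature is \emph{degenerate} if
it is a tensor power of a unary signature. As in~\cite{CF23}, graphs may have
parallel edges, and hardness is under polynomial-time Turing reductions. All
constants are real algebraic, and each reduction computes in a fixed number
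field.

\begin{theorem}[Cai and Fan~\cite{CF23}, for rational $f$]\label{thm:main}
Let $f=[f_0,f_1,f_2,f_3]$ have real algebraic entries. Consider the following
families, with parameters $a,b$.
\begin{enumerate}
\item[\rm(1)] The degenerate signatures.
\item[\rm(2)] $[a,0,0,b]$.
\item[\rm(3)] $[a,0,\pm a,0]$, $[0,a,0,\pm a]$, $[a,-a,-a,a]$ and $[a,a,-a,-a]$.
\item[\rm(4)] $[a,b,b,a]$ and $[a,b,-b,-a]$.
\item[\rm(5)] $[3a+b,-a-b,-a+b,3a-b]$.
\end{enumerate}
Then $\plholant{f}$ is in $\mathrm{FP}$ if $f$ lies in one of them, and is
\#P-hard otherwise. On general graphs, $\holant{f}$ is in $\mathrm{FP}$ for $f$
in {\rm(1)--(3)}, and is \#P-hard for all other $f$ in {\rm(4)} or {\rm(5)}.
\end{theorem}

Throughout, (1)--(5) refer to these families. Note that (5) is the solution space
of
\begin{equation}\label{eq:five}
f_0+2f_1+f_2=f_1+2f_2+f_3=0. \tag{A}
\end{equation}
We rely on three published hardness results. The first is a special case of the
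main theorem of~\cite{KC10}. The third is needed only for general graphs.

\begin{theorem}[Kowalczyk and Cai~\cite{KC10}]\label{thm:KC}
Let $h=[h_0,h_1,h_2]$ be real, with $h_1\ne0$ and $h_0h_2\ne h_1^2$. If
$|h_0|\ne|h_2|$, then $\plholant{h}$ is \#P-hard. If $h_0=h_2\neq0$, then
$\holant{h}$ is \#P-hard.
\end{theorem}

\begin{theorem}[Hunt, Marathe, Radhakrishnan and Stearns~\cite{HMRS98}]\label{thm:X3C}
Counting exact covers by 3-element sets is \#P-hard for set systems with a planar
incidence graph. (An element may lie in any number of sets.)
\end{theorem}

\begin{theorem}[Dagum and Luby~\cite{DL92}]\label{thm:DL}
Counting perfect matchings in 3-regular bipartite graphs is \#P-hard.
\end{theorem}

\paragraph{The tractable cases.}
We recall the algorithms. Let the input have $n$ vertices on each side. In case
(1) the value is $(f_0+f_3)^n$. In case (2), a component with $m$ LHS vertices
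contributes a factor $a^m+b^m$. In case (3), $f$ is $a(-1)^Q$ on an affine
subspace of $\mathbb F_2^3$ and zero elsewhere, with $\deg Q\le2$. The value is
then $a^n$ times a quadratic exponential sum over $\mathbb F_2$, which is
computable in polynomial time~\cite{CC17}.

For (4) and (5), put $H=\smm{1}{1}{1}{-1}$ and insert $HH^{-1}$ into every edge.
This turns $f$ into $\widehat f=fH^{\otimes3}$ and $(=_3)$ into
$\frac14[1,0,1,0]$. In case (4), $\widehat f$ vanishes on all inputs of odd weight
or on all inputs of even weight. Ternary signatures with this property are
matchgate signatures, so the FKT algorithm applies to planar
inputs~\cite{Val08,CC17}. In case (5), $\widehat f=[0,0,8a,8b]$. In a nonzero term
the LHS needs at least $2n$ edges with value 1, and the RHS allows at most $2n$.
So every vertex meets exactly one edge with value 0, and
\begin{equation}\label{eq:PM}
\Holant(\Omega)=(2a)^n\cdot\#\{\text{perfect matchings of the input graph}\}. \tag{B}
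\end{equation}
This identity holds on all inputs, and the FKT algorithm evaluates it on planar
ones.

\paragraph{Gadgets.}
The variables of $f$ have type L, and those of $(=_3)$ have type R. More
generally, we allow signatures with variables of both types, and require every
edge to join an L-variable to an R-variable. A gadget is a plane grid with
dangling edges in its outer face. Its signature is the sum over its internal
edges.

During the proof we keep a finite set $\cF$ of signatures, initially
$\{f,(=_3)\}$, such that
\[
\PlHolant(\cF)\le_T\plholant{f}.
\]
To \emph{obtain} a signature is to add it to $\cF$ while preserving this property.
We can always obtain the signature of a gadget over $\cF$, and any nonzero
multiple of it.

A \emph{straddled matrix} is a binary signature whose row index has type L and
whose column index has type R. Joining two in series multiplies the matrices. A
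bare edge is the identity $I$, which we regard as a member of $\cF$. Unary
signatures are columns on the LHS and rows on the RHS. So a straddled matrix
$D=uv$ of rank one acts as two separate unary signatures, a column $u$ and a row
$v$. We write $\one$ for the row $(1,1)$. Attaching a row $w$ to $f$ gives the LHS
binary signature
\[
F_w=[\,w_0f_0+w_1f_1,\ w_0f_1+w_1f_2,\ w_0f_2+w_1f_3\,],
\]
which we also view as a symmetric $2\times2$ matrix.

From a straddled matrix $A$, the gadget in Figure~\ref{fig:phi} produces the
straddled matrix
\[
\Phi(A)_{ij}=\sum_k f(i,j,k)A_{jk}.
\]
In particular $\Phi(uv)=F_v\diag(u)$, and we obtain
\[
G_1=\Phi(I)=\begin{bmatrix}f_0&f_2\\f_1&f_3\end{bmatrix},\qquad
G_2=\Phi(G_1)=\begin{bmatrix}f_0^2+f_1f_2&f_1^2+f_2f_3\\
f_0f_1+f_2^2&f_1f_2+f_3^2\end{bmatrix}.
\]

\begin{figure}[ht]
\centering
\begin{subfigure}[b]{0.27\textwidth}
\centering
\begin{tikzpicture}[scale=0.8,thick]
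\node[sq] (f) at (0,0) {};
\node[ci] (e) at (2,0) {};
\node[mx] (A) at (1,-1) {$A$};
\draw (f)--(e) (f)--(A) (A)--(e);
\draw (f)--(-0.7,0) node[left]{$i$};
\draw (e)--(2.7,0) node[right]{$j$};
\end{tikzpicture}
\caption{$\Phi(A)$}\label{fig:phi}
\end{subfigure}
\begin{subfigure}[b]{0.34\textwidth}
\centering
\begin{tikzpicture}[scale=0.8,thick]
\node[mx] (M) at (0,0) {$M^{-1}$};
\node[sq] (f) at (1.4,0) {};
\node[ci] (e) at (2.4,0) {};
\node[mx] (D) at (1.4,1) {$D$};
\draw (M)--(f) (f)--(e) (f)--(D);
\draw (M)--(-1.2,0) node[left]{$x$};
\draw (e)--(3.2,0) node[right]{$y$};
\draw (e)--(2.4,-1) node[below]{$i$};
\draw (D)--(1.4,1.8) node[above]{$j$};
\end{tikzpicture}
\caption{The crossing gadget}\label{fig:cross}
\end{subfigure}
\begin{subfigure}[b]{0.34\textwidth}
\centering
\begin{tikzpicture}[scale=0.8,thick]
\node[sq] (r) at (0,0) {};
\node[ci] (b) at (1,0) {};
\node[sq] (p) at (2,-0.45) {};
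\node[sq] (q) at (2,0.45) {};
\node[ci] (a) at (3,0) {};
\node[mx] (Dr) at (0,-1.3) {$D$};
\node[mx] (Dp) at (2,-1.3) {$D$};
\node[mx] (Dq) at (2,1.25) {$D$};
\node[ci] (z) at (1,-1.3) {};
\draw (r)--(b) (b)--(p) (b)--(q) (p)--(a) (q)--(a);
\draw (r)--(Dr) (p)--(Dp) (q)--(Dq) (Dr)--(z) (Dp)--(z);
\draw (r)--(-0.7,0) node[left]{$x$};
\draw (a)--(3.7,0) node[right]{$y$};
\draw (z)--(1,-1.9) node[below]{$i$};
\draw (Dq)--(2,1.9) node[above]{$j$};
\end{tikzpicture}
\caption{The variant for $[0,1,0,0]$}\label{fig:one}
\end{subfigure}
\caption{Squares carry $f$ and circles carry $(=_3)$. The types L and R determine
the orientation of each straddled matrix.}
\end{figure}

The next lemma is standard polynomial interpolation; compare~\cite{Vad01,CC17}.

\begin{lemma}\label{lem:interp}
Let $A\in\cF$ be a straddled matrix.
\begin{enumerate}
\item[\rm(a)] If $A$ is invertible and no positive power of $A$ is scalar, we can
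obtain any $xI+yA$.
\item[\rm(b)] If $A$ is invertible, we can obtain $A^{-1}$.
\item[\rm(c)] If $A$ is not scalar, has real eigenvalues, and $\tr A\ne0$, we can
obtain a real straddled matrix of rank one.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The value of a grid with $n$ copies of $xI+yA$ is a homogeneous polynomial of
degree $n$ in $(x,y)$. By Cayley--Hamilton, $A^k=x_kI+y_kA$, and by hypothesis no
two of the pairs $(x_k,y_k)$ are proportional. Substituting the chains $A^k$ for
$k=1,\dots,n+1$ therefore determines the polynomial.

(b) If $A^m$ is scalar for some $m\geq1$, then $A^{-1}$ is a multiple of $A^{m-1}$.
Otherwise use (a), since $A^{-1}$ is a linear combination of $I$ and $A$.

(c) If $A$ is singular, it has rank one. Otherwise, either its eigenvalues have
different absolute values or it is similar to a Jordan block. So no positive power
is scalar, and (a) gives $A-\lambda I$ for an eigenvalue $\lambda$.
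\end{proof}

\section{Moving Unary Signatures across Edges}\label{sec:cross}

\begin{definition}
A \emph{crossing gadget} for a column $u$ is a gadget with dangling edges
$i,x,j,y$ in this cyclic order, where $x,j$ have type L and $i,y$ have type R,
whose signature $X$ satisfies
\[
\sum_i u_i\,X(i,x,j,y)=u_j\,I_{xy}.
\]
\end{definition}

Thus when $u$ enters at $i$, it leaves at $j$, and $x,y$ behave as the ends of a
bare edge.

\begin{lemma}\label{lem:split}
Suppose $\cF$ consists of $f$, $(=_3)$ and straddled matrices, including $D=uv$
and a matrix $W$ with $\one Wu\ne0$. If there is a crossing gadget for $u$ over
$\cF$, then we can obtain $v$ on the RHS.
\end{lemma}

\begin{proof}
Attach $W$ to each edge of $(=_3)$, and call the result an absorber. Applied to
three copies of $u$, it has the value $\kappa=(Wu)_0^3+(Wu)_1^3$. This is nonzero,
since the two entries of $Wu$ are real and have nonzero sum.

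Let $\Omega$ be a plane grid over $\cF\cup\{v\}$. It has equally many L-variables
and R-variables, so the number of copies of $v$ is a multiple of 3, say $3m$. In
polynomial time, draw $\Omega$ with polygonal edges so that all vertices and bends
have distinct horizontal coordinates. Replace each $v$ by $D$, and draw the new
dangling edge as a vertical ray going up. These rays are disjoint, avoid the other
vertices and bends, and cross edges of $\Omega$ at polynomially many points. Above
the drawing, attach consecutive triples of rays to absorbers.

Replace each crossing by the crossing gadget, with $i$ below and $j$ above. Use
its mirror image if the types on the crossed edge require it. Reflection does not
change the signature, because every member of $\cF$ is symmetric or binary. The
result is a plane grid $\Omega'$ over $\cF$.

To evaluate $\Omega'$, follow each ray upward. The matrix $D$ at its foot supplies
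$v$ to $\Omega$ and $u$ to the ray. Each crossing gadget in turn restores the
crossed edge and passes $u$ on. Each absorber receives three copies of $u$. Hence
$\Holant(\Omega')=\kappa^m\Holant(\Omega)$.
\end{proof}

\begin{corollary}\label{cor:equality}
Suppose $\cF$ consists of $f$, $(=_3)$ and straddled matrices, including $D=uv$
and $W$, where
\[
u_0u_1\ne0,\qquad \det F_v\ne0,\qquad \one Wu\ne0.
\]
Then we can obtain $[1,0,s]$ on the LHS for some $s\ne0$.
\end{corollary}

\begin{proof}
The matrix $M=\Phi(D)=F_v\diag(u)$ is invertible, so we obtain $M^{-1}$ by
Lemma~\ref{lem:interp}(b). Attach $u$ at $i$ in Figure~\ref{fig:cross}. The circle
becomes $\diag(u)$. The matrix $D$ turns the square into $F_v$ and leaves $u$ at
$j$. The path from $x$ to $y$ has matrix $M^{-1}F_v\diag(u)=I$. So this is a
crossing gadget for $u$, and Lemma~\ref{lem:split} gives $v$. Now we obtain the LHS
binary signature $M^{-1}F_v=[1/u_0,0,1/u_1]$.
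\end{proof}

\section{Dichotomy Theorem}\label{sec:dichotomy}

We now meet the hypotheses of Corollary~\ref{cor:equality}, and then deduce
hardness from its conclusion. Put
\[
p=f_0f_2-f_1^2,\qquad \delta=f_0f_3-f_1f_2,\qquad q=f_1f_3-f_2^2.
\]
Then $\det G_1=\delta$ and $\det F_{(1,t)}=p+\delta t+qt^2$. If $p=q=0$, then either
$f_1=f_2=0$ or $f$ is a geometric progression. So $(p,q)\ne(0,0)$ for $f$ outside
(1) and (2).

\subsection{A straddled matrix of rank one}

\begin{lemma}\label{lem:rankone}
If $f$ is not in {\rm(1)}, {\rm(2)} or {\rm(4)}, we can obtain a real straddled
matrix of rank one.
\end{lemma}

\begin{proof}
If $\delta=0$, take $G_1$. Otherwise we obtain $G_1^{-1}$, and then
\[
K=\Phi(\delta G_1^{-1})=\Phi\left(\smm{f_3}{-f_2}{-f_1}{f_0}\right)=\delta I+N,
\qquad\text{where } N=\smm{0}{p}{q}{0}\ne0.
\]
The eigenvalues of $K$ are $\delta\pm\sqrt{pq}$. If $pq\ge0$,
Lemma~\ref{lem:interp}(c) applies to $K$.

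So let $\rho=-pq>0$. Then $\det K=\delta^2+\rho$, and we obtain
$\delta I-N=(\delta^2+\rho)K^{-1}$. We therefore obtain both matrices
\[
C_\pm=(\delta I\pm N)\,G_1KG_1^{-1}.
\]
They have determinant $(\delta^2+\rho)^2$ and traces $2\delta^2\pm\tau$, where
$\tau=\tr(NG_1NG_1^{-1})$. It suffices to show that $|\tau|>2\rho$. For then one of
$C_\pm$ has trace greater than $2(\delta^2+\rho)$, so it has two distinct positive
eigenvalues, and Lemma~\ref{lem:interp}(c) applies.

We compute
\[
-\delta\tau
=-\tr\left(\smm{pf_1}{pf_3}{qf_0}{qf_2}\smm{-pf_1}{pf_0}{qf_3}{-qf_2}\right)
=\rho(f_0^2+f_3^2)+p^2f_1^2+q^2f_2^2.
\]
Let $\epsilon=\pm1$ be the sign of $\delta$. Subtracting
$2\rho|\delta|=2\epsilon\rho(f_0f_3-f_1f_2)$ gives
\[
-\delta\tau-2\rho|\delta|=\rho\,(f_0-\epsilon f_3)^2+(pf_1-\epsilon qf_2)^2.
\]
If $f_0=\epsilon f_3$, then $pf_1-\epsilon qf_2=\epsilon f_2^3-f_1^3$. So the right
side vanishes only if $f_0=\epsilon f_3$ and $f_1=\epsilon f_2$, which is family
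(4). Hence it is positive, and $|\tau|>2\rho$.
\end{proof}

\subsection{Adjusting the two factors}

A \emph{word} is a product, possibly empty, of copies of $G_1$ and $G_2$. From $uv$
we obtain $(Uu)(vV)$ for any words $U$ and $V$, so the two factors can be adjusted
independently. The next three lemmas supply the three conditions of
Corollary~\ref{cor:equality}. Call $f$ \emph{exceptional} if it is a nonzero
multiple of $[0,1,0,0]$ or $[0,0,1,0]$.

\begin{lemma}\label{lem:column}
Let $f$ be neither exceptional nor in {\rm(2)}. For every real column $u\ne0$
there is a word $U$ such that $Uu$ has no zero entry.
\end{lemma}

\begin{proof}
Let $S$ be the set of all multiples of the columns $Uu$, and suppose each member of
$S$ has a zero entry. Then $S$ contains $e_0=(1,0)^\T$ or $e_1=(0,1)^\T$.

If $e_0\in S$, the first columns of $G_1$ and $G_2$ lie in $S$. When $f_1\ne0$,
consider $G_1e_0=(f_0,f_1)^\T$. When $f_1=0$, we have $f_2\ne0$, and we consider
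$G_2e_0=(f_0^2,f_2^2)^\T$. Either way, $f_0=0$ and $e_1\in S$. Symmetrically,
$e_1\in S$ implies $f_3=0$ and $e_0\in S$.

So $f_0=f_3=0$ and $G_2e_0=(f_1f_2,f_2^2)^\T\in S$. Thus $f_1f_2=0$ and $f$ is
exceptional, a contradiction.
\end{proof}

\begin{lemma}\label{lem:row}
Let $f$ not be in {\rm(1)}, {\rm(2)} or {\rm(5)}. For every real row $v\ne0$ there
is a word $V$ such that $F_{vV}$ is invertible.
\end{lemma}

\begin{proof}
A symmetric ternary signature $h$ annihilated by $v$ satisfies
$v_0h_k+v_1h_{k+1}=0$ for $k=0,1,2$. It is therefore a multiple of
$(v_1,-v_0)^{\otimes3}$. In particular $F_v\ne0$. If $F_v$ is invertible we are
done, so write $F_v=c\,\alpha\alpha^\T$ with $c\ne0$ and a real column
$\alpha\ne0$.

\smallskip\noindent\textbf{Case 1:} $v\alpha=0$.
Put $w=vG_1=c(\alpha_0^2,\alpha_1^2)$. If $w\alpha=c(\alpha_0^3+\alpha_1^3)$ were
zero, then $\alpha$ would be a multiple of $(1,-1)^\T$ and $v$ a multiple of
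$\one$. The equation $F_vv^\T=0$ would then be~\eqref{eq:five}, which is excluded.
So $w\alpha\ne0$. By the symmetry of $f$,
\[
vF_wv^\T=wF_vv^\T=0,\qquad vF_ww^\T=wF_vw^\T=c(w\alpha)^2\ne0.
\]
The Gram matrix of $F_w$ on $v,w$ thus has nonzero determinant, and $V=G_1$ works.

\smallskip\noindent\textbf{Case 2:} $v\alpha\ne0$.
We apply Lemma~\ref{lem:column} with the two sides exchanged. The row $v$
annihilates $f-\frac{c}{v\alpha}\alpha^{\otimes3}$. After rescaling by real cube
roots, we get $f=\alpha^{\otimes3}+\beta^{\otimes3}$ for a real column $\beta$. The
matrix $T$ with columns $\alpha,\beta$ is invertible, as $f$ is not degenerate. For
every row $w$ we have $F_w=T\diag(wT)T^\T$. So we need a word $V$ such that $vVT$
has no zero entry.

Define the symmetric signature $g(a,b,d)=\sum_jT_{ja}T_{jb}T_{jd}$, and let
$G_1',G_2'$ be the matrices $G_1,G_2$ formed from $g$ in place of $f$. Substituting
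$f(i,j,k)=\sum_aT_{ia}T_{ja}T_{ka}$ gives
\[
(G_1T)_{ib}=\sum_aT_{ia}\,g(b,a,a),\qquad
(G_2T)_{ib}=\sum_{a,d}T_{ia}\,g(b,a,d)\,g(a,d,d).
\]
That is, $G_rT=T(G_r')^\T$ for $r=1,2$. Hence, for any word $U'$ in $G_1',G_2'$, the
reversed word $V$ in $G_1,G_2$ satisfies $(vVT)^\T=U'(vT)^\T$.

It remains to check that Lemma~\ref{lem:column} applies to $g$. If $g_0=g_3=0$, both
$\alpha$ and $\beta$ are multiples of $(1,-1)^\T$, which is impossible. So $g$ is
not exceptional. If $g_1=g_2=0$, the row $(\alpha_0\beta_0,\alpha_1\beta_1)$
annihilates $\alpha$ and $\beta$, and so is zero. Then $T$ is diagonal or
antidiagonal, which puts $f$ in (2). So $g$ is not in (2).
\end{proof}

\begin{lemma}\label{lem:absorb}
Let $f$ not be in {\rm(4)} or {\rm(5)}. For every real column $u\ne0$ there is
$W\in\{I,G_1,G_2\}$ with $\one Wu\ne0$.
\end{lemma}

\begin{proof}
If $I$ fails, we may take $u=(1,-1)^\T$. If $G_1$ also fails, then
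$f_0+f_1=f_2+f_3$, and so
\[
\one G_2u=f_0(f_0+f_1)-f_3(f_2+f_3)+f_2^2-f_1^2=(f_2-f_1)(f_0+2f_1+f_2).
\]
If the first factor vanishes, then $f_0=f_3$ and $f$ is in (4). If the second
vanishes, then~\eqref{eq:five} holds and $f$ is in (5).
\end{proof}

\subsection{Hardness with a weighted binary equality}

\begin{lemma}\label{lem:equality}
If $f$ is not in {\rm(1)--(4)} and $s\ne0$ is real, then $\plholant{f,[1,0,s]}$ is
\#P-hard.
\end{lemma}

\begin{proof}
Let $E=[1,0,s]$. Joining both ends of $E$ to one $(=_3)$ gives the row $(1,s)$. Take
another $(=_3)$, attach $E$ to two of its edges, and close one of these copies of
$E$ with $(1,s)$. This gives the straddled matrix $\Lambda=\diag(1,s^3)$.

\smallskip\noindent\textbf{Case 1:} $|s|\ne1$.
The rows $(1,t)=(1,s)\Lambda^k$, $k\ge0$, provide infinitely many values of $t$.
Write $F_{(1,t)}=[h_0,h_1,h_2]$. As polynomials in $t$, both $h_1=f_1+tf_2$ and
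$h_0h_2-h_1^2=p+\delta t+qt^2$ are nonzero, and so is at least one of $h_0,h_2$. Fix
an available $t$ at which all this remains true. Attaching $\Lambda$ to both edges of
$[h_0,h_1,h_2]$ gives $[h_0,s^3h_1,s^6h_2]$. In at least one of these two
signatures, the outer entries differ in absolute value. Theorem~\ref{thm:KC} applies
to that one.

\smallskip\noindent\textbf{Case 2:} $s=\pm1$.
Now $\Lambda E=[1,0,1]$ is the binary equality on the LHS. With it we can join copies
of $(=_3)$ into trees and close loops on them, which gives equalities of every arity
on the RHS. So a variable may occur any number of times. Consider the following
functions of $x$, each defined by a formula with a planar incidence graph:
\begin{align*}
\varphi_1&=\textstyle\sum_{y,z}f(x,y,z)^2
  &&=(f_0^2+2f_1^2+f_2^2,\ f_1^2+2f_2^2+f_3^2),\\
\varphi_2&=\textstyle\sum_{y}f(x,y,y)^2
  &&=(f_0^2+f_2^2,\ f_1^2+f_3^2),\\
\varphi_3&=\textstyle\sum_{y}f(x,y,y)
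  &&=(f_0+f_2,\ f_1+f_3),\\
\varphi_4&=\textstyle\sum_{y,z}f(x,y,z)f(y,y,z)f(y,z,z)
  &&=(f_0^3+2f_1^2f_2+f_2f_3^2,\ f_0^2f_1+2f_1f_2^2+f_3^3).
\end{align*}
Giving $x$ two dangling edges through binary equalities realizes
$[\varphi_r(0),0,\varphi_r(1)]$ on the LHS. Case~1 then applies, unless each
$\varphi_r$ has a zero entry or two entries of equal absolute value. We assume this
and derive a contradiction.

The entries of $\varphi_1$ are positive, because $f$ is not in (2). So they are
equal, and $f_0^2+f_1^2=f_2^2+f_3^2$. If $\varphi_2$ had a zero entry, $f$ would
therefore be $[0,a,0,\pm a]$ or $[a,0,\pm a,0]$, which is in (3). So
$f_0^2+f_2^2=f_1^2+f_3^2$ as well. Together these give $f_0^2=f_3^2$ and
$f_1^2=f_2^2$. As $f$ is not in (4), we have
\[
f=[a,b,\epsilon b,-\epsilon a]\qquad\text{with } ab\ne0,\ \epsilon=\pm1.
\]
The entries of $\varphi_3$ have the distinct absolute values $|\epsilon b\pm a|$. So
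one of them is zero, and $|a|=|b|$. But then
$\varphi_4=a^2(a+3\epsilon b,\ 3b-\epsilon a)$, whose entries have absolute values
$2|a|^3$ and $4|a|^3$ in some order. This is the contradiction.
\end{proof}

\section{Hardness for \texorpdfstring{$[0,1,0,0]$}{[0,1,0,0]}}\label{sec:one}

For the problem of Moore and Robson, Lemma~\ref{lem:column} fails. We use
Lemma~\ref{lem:split} with a different crossing gadget, a smaller relative of the one
in~\cite{CF23}.

\begin{theorem}\label{thm:one}
$\plholant{[0,1,0,0]}$ is \#P-hard.
\end{theorem}

\begin{proof}
Here $D=G_1=uv$, with $u=(0,1)^\T$ and $v=(1,0)$, and $F_v=[0,1,0]$ is the binary
disequality. Attach $u$ at $i$ in Figure~\ref{fig:one}. The bottom circle receives
three copies of $u$ and contributes 1. The top copy of $D$ leaves $u$ at $j$. Each
square receives $v$ and becomes a disequality. The four-cycle then acts as a single
disequality on the RHS, in series with the leftmost square, so $x=y$. This is a
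crossing gadget for $u$, and Lemma~\ref{lem:split} with $W=I$ gives $v$.

Attaching $v$ to $f$ gives \textsc{Exact-One} of arities 2 and 1 on the LHS. The
four-cycle above, with $v$ attached to its squares, gives the disequality on the
RHS. Joining \textsc{Exact-One} signatures of arities $d$ and 3 through this
disequality gives \textsc{Exact-One} of arity $d+1$. So we have planar gadgets of
linear size for all arities.

Now take an instance of Theorem~\ref{thm:X3C}. We may assume that every element lies
in some set. Place $(=_3)$ at each set and \textsc{Exact-One} at each element. The
value of this plane grid is the number of exact covers.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithms were given in Section~\ref{sec:prelim}.

\smallskip\noindent\textbf{Planar hardness.}
Let $f$ be outside (1)--(5). If $f$ is exceptional, apply Theorem~\ref{thm:one} after
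scaling and, if necessary, exchanging 0 and 1 on all edges.

Otherwise, obtain a real matrix $D=uv$ of rank one by Lemma~\ref{lem:rankone}. Replace
it by $UDV$, with the words of Lemmas~\ref{lem:column} and~\ref{lem:row}. Now
$u_0u_1\ne0$ and $F_v$ is invertible. Lemma~\ref{lem:absorb} gives $W$ with
$\one Wu\ne0$. So far we have added only straddled matrices to $\cF$. Hence
Corollary~\ref{cor:equality} applies, and for some $s\ne0$,
\[
\plholant{f,[1,0,s]}\le_T\plholant{f}.
\]
The problem on the left is \#P-hard by Lemma~\ref{lem:equality}.

\smallskip\noindent\textbf{Families (4) and (5) on general graphs.}
A member of (5) with $a=0$ is degenerate. For $a\ne0$, hardness follows
from~\eqref{eq:PM} and Theorem~\ref{thm:DL}.

Let $f=[a,b,\epsilon b,\epsilon a]$, with $\epsilon=\pm1$, be outside (1)--(3) and
(5). Then $b\ne0$ and $a\ne\pm b$. We now obtain signatures on general graphs. There
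Lemma~\ref{lem:interp} holds with the same proof, and Lemma~\ref{lem:split} needs no
crossing gadget. We have
\[
G_2=\smm{x}{y}{y}{x},\qquad x=a^2+\epsilon b^2\ne0,\quad y=b(a+b)\ne0.
\]
We first obtain the all-ones matrix $J=\one^\T\one$. If $x\ne\pm y$, the eigenvalues
$x\pm y$ are nonzero and differ in absolute value, so Lemma~\ref{lem:interp}(a) gives
$J$. If $x=y$, then $G_2=xJ$. If $x=-y$, then $a^2+ab+(1+\epsilon)b^2=0$. This forces
$\epsilon=-1$ and $a=0$, and then $G_1G_2G_1=b^4J$. Lemma~\ref{lem:split}, with $W=I$,
now gives the row $\one$.

If $\epsilon=1$, then $F_{\one}=[a+b,2b,a+b]$. Here $a+b\neq0,2b$, and $a+b\ne-2b$
because $[-3b,b,b,-3b]$ is in (5). So Theorem~\ref{thm:KC} applies.

If $\epsilon=-1$, then $F_{\one}=(a+b)[1,0,-1]$. As in Case~2 of
Lemma~\ref{lem:equality}, we get the binary equality on the LHS and all equalities on
the RHS. So we obtain $\sum_zf(\cdot,\cdot,z)^2=[a^2+b^2,2b^2,a^2+b^2]$ on the LHS.
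Theorem~\ref{thm:KC} applies, since $a^2\ne b^2$ and $b\ne0$.
\end{proof}

\noindent\textbf{Outline of the planar reduction:}
\begin{center}
\begin{tikzpicture}[>=stealth,thick,
  bx/.style={draw,rounded corners,fill=yellow!15,align=center,font=\small,
  minimum height=1.1cm}]
\node[bx] (a) at (0,0) {$f$ outside\\(1)--(5)};
\node[bx] (b) at (2.9,0) {rank one $uv$\\Lemma~\ref{lem:rankone}};
\node[bx] (c) at (6.1,0) {adjust $u,v$\\Lemmas~\ref{lem:column}--\ref{lem:absorb}};
\node[bx] (d) at (9.4,0) {$[1,0,s]$ on LHS\\Corollary~\ref{cor:equality}};
\node[bx] (e) at (12.4,0) {\#P-hard\\Lemma~\ref{lem:equality}};
\node[bx] (x) at (0,-2) {\#P-hard\\Theorem~\ref{thm:one}};
\draw[->] (a)--(b);
\draw[->] (b)--(c);
\draw[->] (c)--(d);
\draw[->] (d)--(e);
\draw[->] (a)--node[right,font=\small]{if $f$ is exceptional}(x);
\end{tikzpicture}
\end{center}

\end{document}
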